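# Varadhan's formula without Harnack inequalities or ellipticity bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary symmetric diffusion we prove Varadhan's formula $4t\log p_t(x,y)\to-d(x,y)^2$ under the sole assumption that $\int_0^1\sqrt{t^{-1}\log^+p_t(z,z)}\,dt<\infty$ at the two points $z=x,y$. This integral test is optimal. We also prove that every closable divergence-form operator on $\mathbb R^n$ with locally integrable, almost everywhere positive definite coefficients has a heat kernel, and that this kernel satisfies Varadhan's formula almost everywhere.

## 1. Introduction

### Setting

Let $X$ be a locally compact separable metric space, $\mu$ a Radon measure of full support, and $(\mathcal E,\mathcal F)$ a regular, strongly local, symmetric Dirichlet form on $L^2(\mu)$ [FOT]. Let $H$ be its self-adjoint operator, and put $P_t=e^{-tH}$, $R_\lambda=(\lambda+H)^{-1}$ and $\mathcal E_1(f)=\mathcal E(f)+\|f\|_2^2$. The energy measures are normalized by $\Gamma(f)(X)=\mathcal E(f)$.

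Fix an associated Hunt process $(Z_t,\mathbb P_x)$ and use the pointwise version $P_tf(x)=\mathbb E_xf(Z_t)$. Functions vanish at the cemetery.

We say that $x$ *has densities* if $P_t(x,\cdot)=u^x_t\mu$ for all $t>0$. Then $P_su_t^x=u^x_{s+t}$. For two such points the heat kernel is
$$p_t(x,y)=\int u^x_s\,u^y_{t-s}\,d\mu\in[0,\infty],$$
which does not depend on $s\in(0,t)$. Put
$$\mathcal L=\{\psi\in\mathcal F_{\rm loc}\cap L^\infty:\Gamma(\psi)\le\mu\},\qquad d(x,y)=\sup_{\psi\in\mathcal L}\ \limsup_{t\downarrow0}\,\big(P_t\psi(y)-P_t\psi(x)\big).$$
The class $\mathcal L$ is the class $D_0(\mathcal E)$ of ter Elst, Robinson and Sikora [ERS]. If its elements have continuous versions, $d$ is the usual intrinsic distance. Discontinuous elements detect the impenetrable obstacles that degenerate coefficients can create.

Varadhan's formula is the statement
$$\lim_{t\downarrow0}4t\log p_t(x,y)=-d(x,y)^2.\tag{V}$$

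### Previous results

Formula (V) was proved

- by Varadhan [Va] for uniformly elliptic operators with Hölder coefficients;
- by Léandre [Le] under Hörmander's condition;
- by Norris [No] for measurable, locally uniformly elliptic coefficients;
- by Ramírez [Ra] for Dirichlet spaces with volume doubling and a Poincaré inequality;
- in [ERS, Theorem 2.5] under a parabolic Harnack inequality, continuity of the elements of $\mathcal L$, and topological hypotheses on $d$.

A parabolic Harnack inequality holds, at least locally, in all these settings. Later pointwise results on metric measure spaces use the same route; see for example [DSS, Corollary 4.10]. Special structures, such as product semigroups in infinite dimensions [BS], can be analysed directly. The recent paper [FZ] treats the different problem of divergence-free drifts.

For general diffusions, the known result is the *integrated* formula $4t\log(1_A,P_t1_B)\to-d(A;B)^2$, where
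$$d(A;B)=\sup_{\psi\in\mathcal L}\Big(\operatorname*{ess\,inf}_B\psi-\operatorname*{ess\,sup}_A\psi\Big).$$
It is due to Hino–Ramírez [HR], Ariyoshi–Hino [AH] and [ERS]. Two problems are put forward in [ERS]: to identify the right distance for degenerate operators, and to pass from the integrated formula to the pointwise one.

### New results

**Theorem A.** *Suppose that $x$ and $y$ have densities and*
$$\int_0^1\sqrt{\frac{\log^+p_t(z,z)}{t}}\;dt<\infty\qquad\text{for }z=x\text{ and }z=y.\tag{D}$$
*Then (V) holds. The values $d(x,y)=0$ and $d(x,y)=\infty$ are allowed.*

Nothing is assumed at any other point of $X$. In particular, on-diagonal *upper* bounds at two points imply the sharp off-diagonal *lower* asymptotics.

**Corollary.** *If $\int_0^1(t^{-1}\log^+\|P_t\|_{1\to\infty})^{1/2}dt<\infty$, then (V) holds for all $x,y$ outside a set of capacity zero. This set can be taken empty if $P_tC_c(X)\subset C(X)$ for all $t>0$.*

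Thus any Nash or Sobolev inequality implies (V). This covers the relaxed subelliptic operators with bounded measurable coefficients of [ERSZ], whose kernels can be discontinuous.

The second theorem needs no such inequality. Let $\Omega\subset\mathbb R^n$ be open, let $0\le\rho\in L^1_{\rm loc}(\Omega)$, and put $\mu=\rho\,dx$. Let $a$ be a measurable field of symmetric nonnegative matrices with $|a|\in L^1_{\rm loc}(\Omega,\mu)$. Assume that
$$\mathcal E(f)=\int\langle a\nabla f,\nabla f\rangle\,d\mu,\qquad f\in C_c^\infty(\Omega),$$
is closable in $L^2(\mu)$. Its closure is a regular strongly local Dirichlet form on $X=\operatorname{supp}\mu\subset\Omega$.

**Theorem B.** *For every such form there is a Borel set $Y$, of full $\mu$-measure in $\{\det a>0\}$, with the following properties.*

1. *Every $x\in Y$ has densities.*
2. *$\liminf_{t\downarrow0}4t\log p_t(x,y)\ge-d(x,y)^2$ for all $x,y\in Y$.*
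3. *Formula (V) holds for $\mu\otimes\mu$-almost every $(x,y)\in Y\times Y$.*

So if $a$ is invertible almost everywhere, a heat kernel exists and satisfies (V) almost everywhere. No bound or integrability condition on $a^{-1}$ or $\rho^{-1}$ is imposed. To my knowledge, even the existence of the kernel is new in this generality.

The third theorem shows that (D) is optimal.

**Theorem C.** *Let $m:(0,1]\to(0,\infty)$ be such that $t^{1/2}m(t)$ is nonincreasing, $tm(t)$ is nondecreasing, and $\int_0^1\sqrt{m(t)/t}\,dt=\infty$. Then there is a symmetric Feller diffusion on an interval $[0,b]$, with $d(x,y)=|x-y|$ and a continuous heat kernel satisfying $p_t\le e^{Cm(t)}$ for $t\le1$, such that*
$$\liminf_{t\downarrow0}t\log p_t(0,y)=-\infty\quad\text{for almost every }y.$$

For example, the bound $\log p_t(z,z)\le Ct^{-1}|\log t|^{-\beta}$ for small $t$ implies (V) when $\beta>2$, but not when $\beta=2$.

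### Method and credit

The Harnack inequality is replaced by Lemma 3.1. It shows that normalized logarithms of resolvents are equicontinuous *along the paths of the process*, down to the time scale that matters. For Theorem B we prove in addition that a Sobolev-type inequality always holds on each member of a countable family of sets covering almost all of $\{\det a>0\}$.

Several tools are borrowed. Exponential weights are Davies' method [Da]. The use of resolvents goes back to [Va], and weak limits of logarithms appear in [Ra, HR]. Lemma 2.1(c) is Moser's logarithmic estimate. Section 7 uses the singular integral argument of De Philippis and Rindler [DR], quantified by Bate and Weigt [BW], together with Maz'ya's truncation method. The vector fields there are built from the domain of $H$, as in Eriksson-Bique and Murugan [EM].

Throughout, $t_k=2^{-k}$, and $C,c$ denote positive constants that may change from line to line.

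## 2. Almost Lipschitz functions

Let $\mathcal C=\mathcal F\cap C_c(X)$. For $\kappa\ge0$, let $\mathcal L_\kappa$ be the set of $\psi\in\mathcal F_{\rm loc}\cap L^\infty$ such that
$$\Big(\int f^2\,d\Gamma(\psi)\Big)^{1/2}\le\|f\|_2+\kappa\,\mathcal E(f)^{1/2}\qquad(f\in\mathcal C).$$
By regularity, $\mathcal L_0=\mathcal L$.

**Lemma 2.1.**

(a) *If $\psi\in\mathcal L_\kappa$ and $|\alpha|\kappa\le\frac12$, then $\|e^{\alpha\psi}P_se^{-\alpha\psi}\|_{2\to2}\le e^{2\alpha^2s}$. If $\kappa=0$, the bound is $e^{\alpha^2s}$.*

(b) *If $\psi_i\in\mathcal L_{\kappa_i}$, $\kappa_i\to0$, and $\psi_i\to\psi$ weak-star in $L^\infty$, then $\psi\in\mathcal L$.*

(c) *If $\mu(A)<\infty$, $\lambda,\eta>0$ and $U=\lambda^2R_{\lambda^2}1_A$, then $-\lambda^{-1}\log(U+\eta)\in\mathcal L_{2/\lambda}$.*

*Proof.* (a) The Leibniz and chain rules give $\mathcal E_1(e^{\beta\psi}f)\le C_\beta\mathcal E_1(f)$ for $f\in\mathcal C$ and $\beta\in\mathbb R$. So multiplication by $e^{\beta\psi}$ is bounded on $\mathcal F$. They also give
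$$\mathcal E(e^{\alpha\psi}f,e^{-\alpha\psi}f)=\mathcal E(f)-\alpha^2\int f^2d\Gamma(\psi)\ge-2\alpha^2\|f\|_2^2,$$
and the resulting inequality extends from $\mathcal C$ to $\mathcal F$. Hence $f_s=e^{\alpha\psi}P_sg$ satisfies $\frac d{ds}\|f_s\|_2^2\le4\alpha^2\|f_s\|_2^2$. If $\kappa=0$, the constants are halved.

(b) For $\chi\in\mathcal C$, the sequence $\chi\psi_i$ is bounded in $\mathcal F$, so it converges weakly in $\mathcal F$ to $\chi\psi$. Given $f\in\mathcal C$, take $\chi=1$ near $\operatorname{supp}f$ and use the weak lower semicontinuity of $g\mapsto\int f^2d\Gamma(g)$.

(c) Call the function $\psi$, and put $I^2=\int f^2d\Gamma(\psi)$ for $f\in\mathcal C$. Since $HU\ge-\lambda^2U$,
$$-\lambda^2\|f\|_2^2\le\mathcal E\Big(U,\frac{f^2}{U+\eta}\Big)=-2\lambda\int f\,d\Gamma(\psi,f)-\lambda^2I^2.$$
Thus $I^2\le\|f\|_2^2+2\lambda^{-1}I\,\mathcal E(f)^{1/2}$, which implies the claim. ∎

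Let $\psi\in\mathcal L$ and $r\ge0$, and suppose that $\psi\le\gamma$ on $A$ and $\psi\ge\gamma+r$ on $B$. Part (a) with $\alpha=r/(2s)$ gives the Davies–Gaffney bound
$$\|1_BP_s1_A\|_2\le\mu(A)^{1/2}e^{-r^2/(4s)}.\tag{2.1}$$

## 3. Equicontinuity along paths

Call $x$ *tame* if it has densities and, for some $q\in(1,2]$,
$$\int_0^1\big(t^{-1}\log^+\|u_t^x\|_q\big)^{1/2}dt<\infty.$$
Since $p_{2t}(x,x)=\|u^x_t\|_2^2$, condition (D) is the case $q=2$. The norm $\|u_t^x\|_q$ is nonincreasing in $t$, so the integral condition is equivalent to
$$\sum_k\big(t_k\log^+\|u^x_{t_k}\|_q\big)^{1/2}<\infty.$$
In particular, $\|u^x_t\|_q\le e^{o(1/t)}$.

**Lemma 3.1.** *Let $x$ be tame.*

(a) *There are numbers $\omega_j\to0$ with the following property. If $\psi\in\mathcal L_\kappa$, $j<l$, $\kappa\omega_j\le t_l$ and $t\in[t_{j+1},t_j]$, then*
$$\mathbb P_x\Big(\max_{j<k\le l}|\psi(Z_t)-\psi(Z_{t_k})|>\omega_j\Big)\le\omega_j.$$

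(b) *For $\psi\in\mathcal L$ there is a number $\tilde\psi(x)$ such that $\psi(Z_{t_k})\to\tilde\psi(x)$ $\mathbb P_x$-almost surely, and $\psi(Z_t)\to\tilde\psi(x)$ in probability as $t\downarrow0$.*

(c) *Let $\tau_i\to0$ be numbers of the form $t_k$. Let $\psi_i\in\mathcal L_{\kappa_i}$ with $\kappa_i=O(\tau_i)$, and suppose $\psi_i\to\psi$ weak-star. Then $\psi\in\mathcal L$ and $P_{\tau_i}\psi_i(x)\to\tilde\psi(x)$. If all $\psi_i\in\mathcal L$, then $\tilde\psi_i(x)\to\tilde\psi(x)$.*

*Proof.* (a) Let $K$ be a compact neighbourhood of $x$. Put
$$m_k=k+\tfrac q{q-1}\log^+\|u^x_{t_k}\|_q,\qquad r_k=4\sqrt{t_km_k},$$
$$G_k=\{Z_s\in K\text{ for all }s\le2t_k\}\cap\{u^x_{t_k}(Z_{t_k})\le e^{m_k}\}.$$
Then $\sum r_k<\infty$. Also
$$\mathbb P_x\big(u^x_{t_k}(Z_{t_k})>e^{m_k}\big)\le e^{-(q-1)m_k}\|u^x_{t_k}\|_q^q\le e^{-(q-1)k}.$$
Together with right continuity of paths, this shows that
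$$\omega_j:=\mathbb P_x\Big(\bigcup_{k>j}G_k^c\Big)+\sum_{k>j}\big(r_k+2\mu(K)e^{-m_k}\big)\longrightarrow0.$$

Let $j<k\le l$, $s\in[t_k,2t_k]$ and $\alpha=\pm r_k/(4t_k)$. Since $\kappa r_k\le\kappa\omega_j\le t_k$, Lemma 2.1(a) applies. With the Markov property it gives
$$\mathbb E_x\big[e^{\alpha(\psi(Z_s)-\psi(Z_{t_k}))};G_k\big]\le e^{m_k}\big(1_Ke^{-\alpha\psi},P_{s-t_k}(1_Ke^{\alpha\psi})\big)\le\mu(K)e^{m_k+2\alpha^2t_k}.$$
Therefore
$$\mathbb P_x\big(|\psi(Z_s)-\psi(Z_{t_k})|>r_k;\,G_k\big)\le2\mu(K)e^{m_k-r_k^2/(8t_k)}=2\mu(K)e^{-m_k}.$$
Use $s=t$ for $k=j+1$ and $s=t_{k-1}$ for the other $k$, and sum over $k$.

(b) Here $l$ is arbitrary in (a), so $\psi(Z_{t_k})$ is almost surely Cauchy. Its limit is constant by Blumenthal's zero–one law. Convergence in probability also follows from (a).

(c) By Lemma 2.1(b), $\psi\in\mathcal L$. Let $N=\sup_i\|\psi_i\|_\infty$. If $j$ is large, then $\kappa_i\omega_j\le\tau_i$ for all $i$. For large $i$, part (a) then gives
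$$|P_{\tau_i}\psi_i(x)-P_{t_j}\psi_i(x)|\le(1+2N)\omega_j.$$
Since $u^x_{t_j}\in L^1$, we have $P_{t_j}\psi_i(x)\to P_{t_j}\psi(x)$. Let $i\to\infty$ and then $j\to\infty$. For the last assertion, choose $\tau_i$ so small that $P_{\tau_i}\psi_i(x)-\tilde\psi_i(x)\to0$. ∎

For tame $x,y$ we therefore have
$$d(x,y)=\sup_{\psi\in\mathcal L}\big(\tilde\psi(y)-\tilde\psi(x)\big).$$
The class $\mathcal L$ is stable under adding constants and under finite maxima and minima [ERS, Lemma 3.2]. By (b), the map $\psi\mapsto\tilde\psi$ commutes with these operations. Since $P_t\psi\to\psi$ weak-star, $\tilde\psi=\psi$ almost everywhere on any Borel set of tame points.

**Lemma 3.2.**

(a) *There is a sequence $\psi_0=0,\psi_1,\ldots$ in $\mathcal L$ such that $d(x,y)=\sup_j(\tilde\psi_j(y)-\tilde\psi_j(x))$ for all tame $x,y$.*

(b) *If $x,y$ are tame and $D=d(x,y)<\infty$, there is $\phi\in\mathcal L$ with $\tilde\phi(x)=0$ and $\tilde\phi(y)=D$.*

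(c) *If $A,B$ are Borel sets of positive measure consisting of tame points, then $d(A;B)=\operatorname*{ess\,inf}_{A\times B}d$.*

*Proof.* Closed balls of $L^\infty$ are weak-star compact and metrizable. For (a), take a countable weak-star dense subset of each set $\mathcal L\cap\{\|\psi\|_\infty\le N\}$, $N\in\mathbb N$, and use Lemma 3.1(c). For (b), take a weak-star limit of $D\wedge(\psi-\tilde\psi(x))^+$ along a maximizing sequence.

In (c), the inequality $\le$ is immediate. Conversely, let $0\le N\le\operatorname*{ess\,inf}_{A\times B}d$ be finite. For $x\in A$ put
$$\phi_x=N\wedge\sup_j\big(\psi_j-\tilde\psi_j(x)\big).$$
By Lemma 3.1(c), $\phi_x\in\mathcal L$ and $\tilde\phi_x=N\wedge d(x,\cdot)$ at tame points. For almost every $x\in A$ we have $\phi_x=N$ almost everywhere on $B$. Let $\phi$ be the infimum of these $\phi_x$ in the lattice $L^\infty$. It is a countable infimum, so $\phi\in\mathcal L$ and $\phi=N$ almost everywhere on $B$. Also $0\le\tilde\phi(x)\le\tilde\phi_x(x)=0$ for each of these $x$. Hence $d(A;B)\ge N$. ∎

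Part (c) shows that $d$ is the point distance underlying the set distance of [HR, ERS].

## 4. The lower bound

**Theorem 4.1.** *If $x$ and $y$ are tame, then $\liminf_{t\downarrow0}4t\log p_t(x,y)\ge-d(x,y)^2$.*

*Proof.* We may assume that $D=d(x,y)<\infty$. Take $\phi$ from Lemma 3.2(b), a compact neighbourhood $K$ of $\{x,y\}$, and $\delta\in(0,\frac13)$. For small $t$, let $\tau$ be the number of the form $t_k$ in $(\delta t/2,\delta t]$. All limits below are taken as $t\downarrow0$ with $\delta$ fixed.

By Lemma 3.1(b), there are $\varepsilon_t\to0$ such that $\mathbb P_z(|\phi(Z_\tau)-\tilde\phi(z)|>\varepsilon_t)\to0$ for $z=x,y$. Define
$$A_t^z=K\cap\{u^z_\tau\ge t\}\cap\{P_t1_K\ge\tfrac12\}\cap\{|\phi-\tilde\phi(z)|\le\varepsilon_t\},$$
and write $A=A^x_t$, $B=A^y_t$. We have
$$\mathbb P_z\big(Z_\tau\in K,\ u^z_\tau(Z_\tau)<t\big)\le t\mu(K),\qquad \mathbb P_z\big(P_t1_K(Z_\tau)<\tfrac12\big)\le2\,\mathbb P_z(Z_{\tau+t}\notin K).$$
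It follows that
$$\mathbb P_x(Z_\tau\in A)\to1,\qquad\mathbb P_y(Z_\tau\in B)\to1.\tag{4.1}$$
Hölder's inequality gives, uniformly in Borel sets $E$,
$$\mathbb P_z(Z_\tau\in E)\le e^{o(1/t)}\mu(E)^{1-1/q}\qquad(z=x,y),\tag{4.2}$$
where $q$ is the exponent belonging to $z$. Finally, if $E\subset A\cup B$ and $0\le s\le2t$, the spectral theorem and Cauchy–Schwarz give
$$(1_E,P_s1_E)\ge\|P_t1_E\|_2^2\ge\frac{(1_E,P_t1_K)^2}{\mu(K)}\ge\frac{\mu(E)^2}{4\mu(K)}.\tag{4.3}$$

**Step 1: a resolvent bound.** Fix $b>0$, and put $\lambda=b/t$ and $U=\lambda^2R_{\lambda^2}1_A$. We claim that
$$(1_B,U)\ge e^{-\lambda(D+o(1))}.\tag{4.4}$$
Let
$$\psi_t=-\lambda^{-1}\log\big(U+e^{-\lambda(D+1)}\big).$$
Then $-\lambda^{-1}\log2\le\psi_t\le D+1$. By Lemma 2.1(c), $\psi_t\in\mathcal L_{2/\lambda}$, and $2/\lambda=O(\tau)$.

Fix $\varepsilon\in(0,1)$ and let $E=A\cap\{U\le e^{-\varepsilon\lambda}\}$. By (4.3), for small $t$,
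$$e^{-\varepsilon\lambda}\mu(E)\ge(1_E,U)\ge\lambda^2\int_0^te^{-\lambda^2s}(1_E,P_s1_E)\,ds\ge\frac{\mu(E)^2}{8\mu(K)}.$$
So $\mu(E)\le8\mu(K)e^{-\varepsilon\lambda}$, and $\mathbb P_x(Z_\tau\in E)\to0$ by (4.2). On $A\setminus E$ we have $\psi_t\le\varepsilon$. As $\varepsilon$ is arbitrary, (4.1) gives $P_\tau\psi_t(x)\to0$.

By Lemma 3.1(c), every weak-star limit point $\psi$ of $\psi_t$ belongs to $\mathcal L$ and satisfies $\tilde\psi(x)=0$. Hence $\tilde\psi(y)\le D$. The same lemma at $y$ now gives
$$\limsup P_\tau\psi_t(y)\le D.$$
Put $B'=B\cap\{\psi_t\le D+\varepsilon\}$. Markov's inequality and (4.1) give $\liminf\mathbb P_y(Z_\tau\in B')\ge\varepsilon/(D+\varepsilon)$. By (4.2), $\mu(B')\ge e^{-o(1/t)}$. On $B'$ we have $U\ge\frac12e^{-\lambda(D+\varepsilon)}$ for small $t$. This proves (4.4).

**Step 2: one good time.** Put $f_s=1_BP_s1_A$. We claim that there is $s=s(t)\le(1+\delta)t$ such that
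$$\|f_s\|_1\ge e^{-(D^2+o(1))/(4t)},\qquad\|f_s\|_2\le e^{-(D^2-o(1))/(4t)}.\tag{4.5}$$
Note that $(1_B,U)=\lambda^2\int_0^\infty e^{-\lambda^2s}\|f_s\|_1\,ds$. Also, by (2.1),
$$\mu(K)^{-1/2}\|f_s\|_1\le\|f_s\|_2\le\mu(K)^{1/2}e^{-(D-2\varepsilon_t)_+^2/(4s)}.\tag{4.6}$$

If $D=0$, take $b=1$. The range $s>t$ contributes at most $\mu(K)e^{-1/t}$ to $(1_B,U)$. So (4.4) and (4.6) give (4.5) for some $s\le t$.

If $D>0$, take $b=D/2$ and substitute $s=\sigma t$. Then (4.4) reads
$$\frac{D^2}{4t}\int_0^\infty e^{-\sigma D^2/(4t)}\|f_{\sigma t}\|_1\,d\sigma\ge e^{-(2D^2+o(1))/(4t)}.$$
By (4.6), the integrand is at most
$$\mu(K)\exp\Big(-\frac{D^2}{4t}\Big(\sigma+\frac{1-o(1)}\sigma\Big)\Big),$$
with $o(1)$ independent of $\sigma$. For $|\sigma-1|>\varepsilon$ and small $t$, the inner bracket is at least $2+c_\varepsilon(1+\sigma)$. That range is therefore negligible. So some $\sigma\in[1-\varepsilon,1+\varepsilon]$ satisfies
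$$\|f_{\sigma t}\|_1\ge e^{-((1+\varepsilon)D^2+o(1))/(4t)}.$$
Let $\varepsilon\to0$ sufficiently slowly with $t$, and use (4.6) again. This gives (4.5).

**Step 3: every time.** With this $s$, let $E=\{f_s\ge\|f_s\|_1/(2\mu(K))\}\subset B$. Then
$$\tfrac12\|f_s\|_1\le\int_Ef_s\,d\mu\le\|f_s\|_2\,\mu(E)^{1/2},$$
so $\mu(E)\ge e^{-o(1/t)}$ by (4.5). Put $T=(1+3\delta)t$ and $s'=T-2\tau-s\in[0,2t]$. By (4.3),
$$p_T(x,y)=(u^y_\tau,P_{s'}P_su^x_\tau)\ge t^2(1_E,P_{s'}f_s)\ge\frac{t^2\|f_s\|_1\,\mu(E)^2}{8\mu(K)^2}\ge e^{-(D^2+o(1))/(4t)}.$$
Thus $\liminf_{T\downarrow0}4T\log p_T(x,y)\ge-(1+3\delta)D^2$. Let $\delta\to0$. ∎

## 5. Proof of Theorem A and the Corollary

By Theorem 4.1, only the upper bound remains.

**Lemma 5.1.** *Suppose that $x$ is tame with $q=2$. There are numbers $\theta_j\to0$ such that, for $\psi\in\mathcal L$ with $\tilde\psi(x)=0$, $\alpha\ge0$ and $t\ge t_j$,*
$$\|e^{\alpha\psi}u^x_t\|_2\le\big(1+\|u^x_{t_j}\|_2\big)\,e^{\alpha^2t+\alpha\theta_j}\qquad(j\ge1).$$

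*Proof.* Write $u=u^x$ and fix $\varepsilon>0$. Put
$$r_k=2\big(t_k(k+\log^+\|u_{t_{k+1}}\|_2)\big)^{1/2},\qquad\theta_k=\sum_{i\ge k}r_i,\qquad b_k=\varepsilon+\theta_k.$$
Almost surely $\psi(Z_{t_k})\le b_k$ for all large $k$. So either $\psi(Z_{t_j})\le b_j$, or there is $k\ge j$ with $\psi(Z_{t_k})>b_k$ and $\psi(Z_{t_{k+1}})\le b_{k+1}$. By the Markov property,
$$u_t\le P_{t-t_j}(1_{\{\psi\le b_j\}}u_{t_j})+\sum_{k\ge j}P_{t-t_k}g_k,\tag{5.1}$$
where
$$g_k=1_{\{\psi>b_k\}}P_{t_{k+1}}\big(1_{\{\psi\le b_{k+1}\}}u_{t_{k+1}}\big).$$
Take $\beta=r_k/(2t_k)$. Lemma 2.1(a) gives
$$\begin{aligned}\|e^{\alpha\psi}g_k\|_2&\le e^{-\beta b_k+(\alpha+\beta)^2t_{k+1}+(\alpha+\beta)b_{k+1}}\|u_{t_{k+1}}\|_2\\&\le e^{\alpha^2t_k+\alpha b_j}\,e^{-r_k^2/(4t_k)}\|u_{t_{k+1}}\|_2\le e^{\alpha^2t_k+\alpha b_j-k}.\end{aligned}$$
Apply Lemma 2.1(a) to each term of (5.1), sum, and let $\varepsilon\to0$. ∎

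Now let $x,y$ satisfy (D), and let $\psi\in\mathcal L$ with $\tilde\psi(x)=0$ and $\tilde\psi(y)=r\ge0$. Apply the lemma to $\psi$ at $x$ and to $r-\psi$ at $y$, with $\alpha=r/(4t)$ and $t_j\le t<2t_j$:
$$p_{2t}(x,y)\le e^{-\alpha r}\|e^{\alpha\psi}u^x_t\|_2\,\|e^{\alpha(r-\psi)}u^y_t\|_2\le e^{-r^2/(8t)+o(1/t)}.$$
Optimizing over $\psi$ proves Theorem A. ∎

For the Corollary, recall that $P_tf$ is quasi-continuous for $f\in C_c(X)$ [FOT, §4.2]. Hence the inequality $|P_tf|\le\|P_{2t}\|_{1\to\infty}^{1/2}\|f\|_2$ holds outside a set of capacity zero. It holds everywhere if $P_tf$ is continuous. Apply it with $t=t_k$ and $f$ in a countable dense subset of $C_c(X)$. Every point outside the resulting exceptional set has densities and satisfies (D). ∎

## 6. An almost everywhere criterion

Call $x$ a *Green point* if $R_1(x,\cdot)=g_x\mu$ with $g_x\in L^q(\mu)$ for some $q\in(1,2]$.

**Proposition 6.1.** *Green points are tame. If $Y$ is a Borel set of Green points, then (V) holds almost everywhere on $Y\times Y$.*

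*Proof.* Let $x$ be a Green point and $f\in C_c(X)$. Then
$$\int_t^\infty e^{-s}P_sf(x)\,ds=e^{-t}(P_tg_x,f).$$
Symmetric sub-Markov semigroups are bounded analytic on $L^q$ for $1<q<\infty$ [S1, Chapter III]. Taking right derivatives in $t$, we see that $x$ has the densities $u^x_t=(1-\partial_t)P_tg_x$, and that
$$\|\partial_t^ku^x_t\|_q\le C_{k,x}\,t^{-k-1}\qquad(k\ge0,\ 0<t\le1).\tag{6.1}$$
So $x$ is tame, and Theorem 4.1 gives the lower bound.

For the upper bound, choose the densities jointly measurable. The function $t\mapsto p_t(x,y)=\int u^x_{t/2}u^y_{t/2}\,d\mu$ is lower semicontinuous, by $L^1$-continuity of the factors and Fatou's lemma. In particular, $\limsup t\log p_t(x,y)$ can be computed along the rationals and is measurable in $(x,y)$.

Let $\psi\in\mathcal L$ and $r\ge0$. Let $A,B\subset Y$ have finite measure, with $\psi\le\gamma$ on $A$ and $\psi\ge\gamma+r$ on $B$. By (2.1) and Fubini's theorem,
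$$\int_0^1e^{r^2/(4t)}p_t(x,y)\,dt<\infty\quad\text{for almost every }(x,y)\in A\times B.\tag{6.2}$$

Fix $x\in A$. By (6.1), $u^x_t(y)$ has a version $F(t,y)$ which, for almost every $y$, is smooth in $t$ and satisfies
$$\int_0^1t^{k+1}|\partial_t^kF(t,y)|\,dt<\infty\quad\text{for all }k.\tag{6.3}$$
For almost every $y\in Y$ we have $p_t(x,y)=F(t,y)$ for almost every $t$. By lower semicontinuity, $p_t(x,y)\le F(t,y)$ for all $t$.

Now use the one-dimensional Sobolev inequality
$$|F(t)|\le C_k\Big(h^{-1}\int_{t-h}^t|F|+h^{k-1}\int_{t-h}^t|F^{(k)}|\Big)$$
with $h=e^{-\varepsilon/t}$. By (6.2) and (6.3), for almost every $(x,y)\in A\times B$ and all small $t$,
$$p_t(x,y)\le C_{k,x,y}\big(e^{\varepsilon/t-r^2/(4t)}+t^{-k-1}e^{-(k-1)\varepsilon/t}\big).$$
Take $k$ large and then let $\varepsilon\to0$. We obtain $\limsup4t\log p_t(x,y)\le-r^2$.

Finally, apply this to the countable family of Lemma 3.2(a), to rational $\gamma$ and $r$, and to an exhaustion of $Y$ by sets of finite measure. ∎

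Call a Borel set $K$ of finite measure a *Sobolev set* if there are $C,\nu>0$ such that
$$\mu(K\cap\{f\ge1\})\le C\,\mathcal E_1(f)^{1+\nu}\qquad\text{for all }f\in\mathcal F.\tag{6.4}$$

**Proposition 6.2.** *Almost every point of a Sobolev set $K$ is a Green point.*

*Proof.* Let $0\le h\in L^1\cap L^2$ with $\|h\|_1=1$, and put $v=R_1h$. For $L>0$,
$$\mathcal E_1(v\wedge L)\le\mathcal E_1(v,v\wedge L)=(h,v\wedge L)\le L.$$
So (6.4) gives $\mu(K\cap\{v\ge L\})\le CL^{-1-\nu}$. Fix $q\in(1,2]$ with $q<1+\nu$. Then $\|R_1h\|_{L^q(K)}\le C$. By duality,
$$\|R_1f\|_\infty\le C_0\|f\|_{q'}$$
for all bounded $f\ge0$ vanishing outside $K$.

Let $w=R_11_K\in L^1\cap L^\infty$. Then $w>0$ almost everywhere on $K$, because $E=K\cap\{w=0\}$ satisfies $(1_E,R_11_E)=0$. It therefore suffices to treat $K'=K\cap\{w\ge c\}$ for $c>0$.

Let $f\ge0$ be bounded and vanish outside $K'$. Put $v=R_1f-c^{-1}C_0\|f\|_{q'}w$. Then $v\le0$ on $K'$, so
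$$\mathcal E_1(v^+)\le\mathcal E_1(v,v^+)\le(f,v^+)=0.$$
Hence $R_1f\le C\|f\|_{q'}w$ almost everywhere on $X$.

Apply this to $f=1_{K'}f_0$, with $f_0$ in a countable dense subset of $C_c(X)^+$. For almost every $y$, the restriction of $R_1(y,\cdot)$ to $K'$ then has a density $g(y,\cdot)$ with $\|g(y,\cdot)\|_{L^q(K')}\le Cw(y)$. We may take $g$ jointly measurable, and then $g\in L^q(X\times K')$.

The measure $\mu(dy)R_1(y,dx)$ is symmetric. So for almost every $x\in K'$ we have $R_1(x,\cdot)=g(\cdot,x)\mu$ on all of $X$, and $g(\cdot,x)\in L^q(X)$. ∎

## 7. Proof of Theorem B

By Theorem 4.1 and Propositions 6.1 and 6.2, it suffices to prove the following.

**Theorem 7.1.** *In the setting of Theorem B, the set $\{\det a>0\}$ is covered, up to a $\mu$-null set, by countably many Sobolev sets with $\nu=2/(n+1)$.*

*Proof.* Let $\nabla_a:\mathcal F\to L^2(\mu;\mathbb R^n)$ be the closure of $a^{1/2}\nabla$. It satisfies the Leibniz rule on $\mathcal F\cap L^\infty$, and $\mathcal E(f)=\|\nabla_af\|_2^2$. Put $\theta=1+1/n$.

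**Step 1: vector fields with integrable divergence.** Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, and $h_1,\dots,h_n$ in the domain of $H$. Let $M$ be the matrix field with rows $M_i=a^{1/2}\nabla_ah_i$. Then $\chi|M|\in L^1(\mu)$. Also
$$W:=\sum_i\big(|\nabla_ah_i|^2+|\nabla_ah_i||\nabla_a\chi|+\chi|Hh_i|\big)\in L^1(\mu).$$
For $f\in\mathcal F\cap L^\infty$ let $F=\chi f^2\rho$. This is a compactly supported function in $L^1(\mathbb R^n,dx)$. For $\zeta\in C_c^\infty(\mathbb R^n)$, expand the identity $\mathcal E(h_i,\zeta\chi f^2)=(Hh_i,\zeta\chi f^2)$. It shows that, in the sense of distributions,
$$\operatorname{div}(FM_i)=g_i:=\rho\big(\langle\nabla_ah_i,\,f^2\nabla_a\chi+2\chi f\nabla_af\rangle-\chi f^2Hh_i\big).$$
Moreover,
$$\|g_i\|_{L^1(dx)}\le S(f):=\int f^2W\,d\mu+2\,\mathcal E(f)^{1/2}\Big(\int f^2W\,d\mu\Big)^{1/2}.$$

**Step 2: a Sobolev inequality with an error term.** Let $N\in\mathbb N$, and let $M_0$ be a constant invertible matrix with $|M_0^{-1}|\le N$. Taking divergences row by row, we have
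$$\nabla F=G+\operatorname{div}T,\qquad G=M_0^{-1}g,\qquad T=-F\,M_0^{-1}(M-M_0).$$
Let $\Phi$ be the fundamental solution of $\Delta$, and let a subscript $\varepsilon$ denote mollification. Then
$$F_\varepsilon=\sum_i\partial_i\Phi*(G_i)_\varepsilon+\sum_{i,j}\partial_i\partial_j\Phi*(T_{ij})_\varepsilon.$$
All the mollified functions are supported in a fixed ball. On this ball, Young's inequality bounds the $L^\theta$ norm of the first sum by $C\|G\|_{L^1(dx)}$, because $|\nabla\Phi|\le C|x|^{1-n}\in L^\theta_{\rm loc}$. The operators in the second sum are of weak type $(1,1)$ by the Calderón–Zygmund theorem [S2, Chapter II]. Letting $\varepsilon\to0$, we obtain the following bound on Lebesgue measure:
$$|\{F>1/N\}|\le C_1N^2\int F\,|M-M_0|\,dx+C\,S(f)^\theta.$$
Here $C_1$ depends only on $n$.

Put
$$Q=X\cap\{\chi=1,\ N^{-1}<\rho\le N\},\qquad V=1_{X\setminus Q}+C_1N^3\chi|M-M_0|.$$
Since $\mu(Q\cap\{f\ge1\})\le N|\{F>1/N\}|$, we conclude that
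$$\mu(f\ge1)\le\int f^2V\,d\mu+C\,S(f)^\theta\qquad(f\in\mathcal F\cap L^\infty).\tag{7.1}$$

**Step 3: the sets.** We claim that countably many choices of $(\chi,h,N,M_0)$ give sets $\{V<1/100\}$ covering almost all of $\{\det a>0\}$.

Choose countably many $\chi$ such that the sets $\{\chi=1\}$ cover $\Omega$. For each, choose $\xi_i\in C_c^\infty(\Omega)$ equal to the coordinate $x_i$ near $\operatorname{supp}\chi$, and take $h_i=P_{1/k}\xi_i$, $k\in\mathbb N$. As $k\to\infty$, $h_i\to\xi_i$ in $\mathcal F$. So along a subsequence, $M\to a$ $\mu$-almost everywhere on $\operatorname{supp}\chi$. At almost every point of $\{\chi=1,\ \det a>0\}$, one of these matrices $M$ is therefore invertible. At such a point, choose first $N$ large, and then a rational matrix $M_0$ sufficiently close to $M$. This proves the claim.

For $g\in L^1(\mu)$ we have $\lambda R_\lambda g\to g$ almost everywhere as $\lambda\to\infty$ through the integers. Indeed, the convergence is uniform on the dense subspace $R_1(L^1\cap L^\infty)$, and the Hopf–Dunford–Schwartz maximal inequality [DS, §VIII.7] gives $\mu(\sup_\lambda|\lambda R_\lambda g|>s)\le C\|g\|_1/s$. Since $\lambda R_\lambda1_{X\setminus Q}\le1-\lambda R_\lambda1_Q$, it follows that $\limsup\lambda R_\lambda V\le V$ almost everywhere.

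Consequently, $\{V<1/100\}$ is covered up to a null set by the sets
$$K=Q\cap\big\{\lambda R_\lambda V\le\tfrac1{64}\text{ and }\lambda R_\lambda W\le\Lambda\text{ for all integers }\lambda\ge\Lambda\big\},\qquad\Lambda=16,17,\ldots$$
We show that each such $K$ is a Sobolev set. Constants may now depend on all the data defining $K$.

**Step 4: mass starting in $K$ spreads out.** Let $E\subset K$ with $m=\mu(E)>0$. Let $\lambda\ge\Lambda$ be an integer and put $v=\lambda R_\lambda1_E$. By symmetry of the resolvent,
$$\int v\,d\mu\le m,\qquad\int vV\,d\mu\le\frac m{64},\qquad\int vW\,d\mu\le\Lambda m.$$
The resolvent equation gives $\mathcal E(v)\le\lambda m$ and $\mathcal E(v\wedge L)\le\lambda Lm$ for $L>0$.

Apply (7.1) to $f=(2v/L-1)^+\wedge1$. We have $f^2\le1_{\{v>L/2\}}\le2v/L$ and $\mathcal E(f)\le4\lambda m/L$. Therefore
$$\mu(v\ge L)\le\int_{\{v>L/2\}}V\,d\mu+C\big(\sqrt\lambda\,m/L\big)^\theta.$$
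Multiply by $2L$ and sum over $L=2^jL_0$, $j\ge0$. This gives
$$\int_{\{v\ge L_0\}}v\,d\mu\le8\int vV\,d\mu+C(\sqrt\lambda\,m)^\theta L_0^{-1/n}.$$
Take $L_0=C_2\lambda^{(n+1)/2}m$, with $C_2$ large and independent of $E$ and $\lambda$. Then
$$\int_{\{v\ge L_0\}}v\,d\mu\le\frac m4.\tag{7.2}$$

**Step 5: conclusion.** To prove (6.4) we may assume that $0\le f\le1$ and that $E=K\cap\{f=1\}$ has measure $m>0$. Put $I=\mathcal E_1(f)\ge m$ and $\lambda=\lceil\Lambda I/m\rceil$. Let $v$ and $L_0$ be as in Step 4. Splitting $(v,f)$ at the level $L_0$ and using (7.2), we find
$$m=(1_E,f)=\lambda^{-1}\mathcal E(v,f)+(v,f)\le\sqrt{mI/\lambda}+\frac m4+\sqrt{L_0mI}.$$
The first term on the right is at most $m/4$. Hence
$$m\le4L_0I\le C(I/m)^{(n+1)/2}\,mI.$$
This says that $m\le CI^{1+2/(n+1)}$, which is (6.4). ∎

## 8. Proof of Theorem C

**Construction.** Normalize $m(1)=1$ and put $m_k=m(t_k)$, so that $\sqrt2\le m_{k+1}/m_k\le2$. Form a nonincreasing sequence $(\ell_j)_{j\ge1}$ by listing the number $(t_k/m_k)^{1/2}$ exactly $\lceil m_k\rceil$ times, for $k=0,1,\ldots$. The divergence hypothesis gives $\sum\ell_j=\infty$. If $j$ belongs to the $k$th group, then
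$$j\asymp m_k,\qquad\ell_j^{-2}\le Cj^3,\qquad\sum_{i\ge j}\ell_i^2\le4t_k.\tag{8.1}$$

Split $\mathbb N$ into consecutive finite intervals $J_1,J_2,\ldots$ with $\sum_{j\in J_i}\ell_j\ge i$. Put $h_i=\min_{j\in J_i}\ell_j$, and $n_j=\lceil\ell_j/h_i\rceil$ for $j\in J_i$. Let $\delta_j=2^{-j}\ell_j$ and $b=2\sum\delta_j$.

Divide $(0,b]$, from right to left, into intervals $I_j$ of length $2\delta_j$. Divide $I_j$ into $n_j$ equal cells. On each cell of $I_j$ set
$$w=e^{-j}\ell_j^2/\delta_j\ \text{ on the left half},\qquad w=e^{-j}\delta_j\ \text{ on the right half}.$$
Let $\mu=w\,dx$. Let $\mathcal E$ be the closure of $\int(f')^2w\,dx$ on the Lipschitz functions on $[0,b]$. The form is closable because $w$ is locally bounded below on $(0,b]$. The class $\mathcal L$ consists of the $1$-Lipschitz functions, so $d(x,y)=|x-y|$.

We have $\mu(I_j)=e^{-j}(\ell_j^2+\delta_j^2)$ and $\int_{I_j}w^{-1}\le2e^j$. Hence
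$$\mu([0,x])\le Ce^{-j}\ell_j^2,\qquad\int_x^bw^{-1}\le Ce^j\qquad(x\in I_j).\tag{8.2}$$

**The kernel bound.** Let $f\in\mathcal F$ with $\mu(f\ne0)<\mu(I_j)$. Then $f(z)=0$ for some $z\in I_j$. Muckenhoupt's Hardy inequality [Mu] and (8.2) give
$$\int_0^zf^2d\mu\le4\sup_{x<z}\Big(\mu([0,x])\int_x^zw^{-1}\Big)\mathcal E(f)\le C\ell_j^2\,\mathcal E(f).$$
On $[z,b]$ we have $f^2\le Ce^j\mathcal E(f)$. Since $\mu(f\neq0)\le2e^{-j}\ell_j^2$, it follows that $\|f\|_2^2\le C\ell_j^2\mathcal E(f)$.

Now let $0\le f\in\mathcal F$ with $\|f\|_1\le1$. Apply the last inequality to $(f-s)^+$ with $s=e^j\ell_j^{-2}$. Since $f^2\le((f-s)^+)^2+2sf$, we get
$$\|f\|_2^2\le C\ell_j^2\,\mathcal E(f)+2e^j\ell_j^{-2}.$$
By (8.1), there is therefore a constant $C_0$ such that $\varphi(t)=\log\|P_tf\|_2^2$ satisfies $\varphi'\le-c\ell_j^{-2}$ whenever $\varphi\ge C_0j$. So $\varphi$ spends time at most $C\ell_j^2$ in $[C_0j,C_0(j+1)]$. By (8.1) again, $\varphi(t)\le Cm_k$ for $t\ge Ct_k$. This proves $\|P_t\|_{1\to\infty}\le e^{Cm(t)}$ for $t\le1$.

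**Continuity and the Feller property.** Suppose $v$ is in the domain of $H$ and $Hv$ is bounded. Testing against Lipschitz functions gives
$$w(x)v'(x)=-\int_0^xHv\,d\mu.\tag{8.3}$$
By (8.2), $\int_0^b|v'|\le C\|Hv\|_\infty\sum\ell_j^2<\infty$, so $v\in C[0,b]$. The eigenfunctions of $H$ are bounded by the kernel bound, hence continuous. The eigenfunction expansion of an ultracontractive semigroup on a finite measure space converges uniformly [Da, §2.1]. So the kernel is continuous on $[0,b]^2$.

The functions $f$ with $f'=\eta/w$ and $\eta\in C_c^\infty(0,b)$ are dense in $C[0,b]$. For these, $Hf=-\eta'/w$ is bounded, so $\|P_tf-f\|_\infty\to0$. The semigroup is thus Feller, and we use its Feller process.

**Failure of (V).** Fix $l$ and let $v=\lambda R_\lambda1_{I_l}$, so that $0\le v\le1$. To the left of $I_l$, (8.3) reads $wv'(x)=\lambda\int_0^xv\,d\mu$. In particular, $v$ is nondecreasing there.

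The left half of a cell of $I_j$ has measure $e^{-j}\ell_j^2/n_j$. The integral of $w^{-1}$ over its right half is $e^j/n_j$. So for $j>l$, the function $v$ grows across each cell of $I_j$ by a factor of at least $1+\lambda\ell_j^2/n_j^2$.

Take $\lambda=h_i^{-2}$ with $i$ large. For $j\in J_i$ this factor is at least $5/4$, and there are at least $i/h_i=i\sqrt\lambda$ such cells. Hence
$$v(0)\le(4/5)^{\,i\sqrt\lambda}.\tag{8.4}$$

Suppose that $\liminf t\log p_t(0,y)>-\infty$ on a subset of $I_l$ of positive measure. On a smaller subset of positive measure this bound is uniform, so $P_t1_{I_l}(0)\ge e^{-C/t}$ for all small $t$. Integrating over $\lambda^{-1/2}\le t\le2\lambda^{-1/2}$ gives $v(0)\ge e^{-C'\sqrt\lambda}$ for all large $\lambda$. This contradicts (8.4) as $i\to\infty$. Since $l$ was arbitrary, Theorem C follows. ∎
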